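# A short proof that every realizability topos is a quotient of one on a total combinatory algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Oosten proved that every realizability topos is a geometric quotient of a realizability topos on a total combinatory algebra. We give a direct proof: we put five evaluation rules on the given partial combinatory algebra and identify elements that evaluate alike. The resulting total algebra is even extensional. Independently, we give a short proof of van Oosten's theorem that $X^X$ is a partial combinatory algebra for every infinite set $X$.

## 1. Introduction

Write $\mathsf{RT}(A)$ for the realizability topos on a partial combinatory algebra (pca) $A$. A total combinatory algebra is *extensional* if $b=b'$ whenever $bx=b'x$ for all $x$. We prove the following.

**Theorem 1.** *For every pca $A$ there are an extensional total combinatory algebra $B$ and applicative morphisms $\gamma:A\to B$ and $\delta:B\to A$ such that*
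$$\delta\gamma\cong \mathrm{id}_A\qquad\text{and}\qquad \gamma\delta\preceq \mathrm{id}_B .$$
*Consequently there is a geometric surjection $\mathsf{RT}(B)\to\mathsf{RT}(A)$.*

**Previous work.** Without the word "extensional", this is due to van Oosten [11, Theorem 4.5]. His proof has four stages.

1. It makes the set $A^A$ into a pca, using interrogations and sequential and bisequential trees.
2. It adapts that construction to partial functions.
3. It proves a factorization theorem by programming interrogations with a fixed-point combinator.
4. It restricts to the partial functions representable in $A$ and obtains an adjunction there.

Zoethout [13] redeveloped the algebra $\mathcal BA$ of partial functions and obtained a surjection $\mathsf{RT}(\mathcal BA)\to\mathsf{RT}(A)$, where $\mathcal BA$ is treated as a relative, ordered pca. I know of no earlier proof that avoids the algebra of interrogations. Engeler's construction [1] embeds every pca in a total one, but does not supply the adjunction. By Johnstone and Robinson [4], "quotient" cannot be improved to "equivalent".

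**What is new.** Our $B$ is a quotient of the set $A$ itself. The proof consists of two short inductions followed by a list of explicit realizers. It needs none of the four stages above. In particular, it uses no oracle computations, no recursion theorem and no definition by cases inside $A$, and the combinator laws of $B$ follow at once from the rules. Extensionality takes one line and, as far as I know, is a new conclusion. Besides combinatory completeness, the only imported result is the standard functoriality of $\mathsf{RT}$, which [11] also uses in its last step.

Section 4 gives a short proof of the other principal result of [11], the pca structure on $X^X$. The proof of Theorem 1 does not use it.

**Sources of the ingredients.** The rules describe a stack machine in the style of Krivine [6], with infinite stacks as in the continuation semantics of Streicher and Reus [12]. The constructors $\mathsf{val}$ and $\mathsf{bind}$ are modelled on Moggi's monadic operations [9]. Lemma 3 is a context lemma in the tradition of Milner [8] and Howe [3]. The realizer of $\gamma\delta\preceq\mathrm{id}_B$ plays the role of Kleene's enumerator for the $\lambda$-calculus [5].

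## 2. Conventions

A *pca* is a set $A$ with a partial binary application, associating to the left, and elements $k,s$ such that $kab=a$, $sab$ is defined, and $sabc=ac(bc)$ whenever the right side is defined. (The definition in [11] also requires $ac(bc)$ to be defined whenever $sabc$ is. Theorem 1 does not need this.)

We use combinatory completeness [10, Chapter 1]. For each term $t$ and variable $x$ there is a term $\lambda x.t$, not containing $x$, which is defined for all values of its variables and satisfies $(\lambda x.t)a=t[a/x]$ whenever the right side is defined. Put
$$a:b=(\lambda xyz.zxy)ab,\qquad \mathsf{hd}\,p=p(\lambda xy.x),\qquad \mathsf{tl}\,p=p(\lambda xy.y).$$
The pair $a:b$ is always defined, $\mathsf{hd}(a:b)=a$, and $\mathsf{tl}(a:b)=b$. The colon associates to the right. We write $\lambda(x:p).t$ for $\lambda q.\,t[\mathsf{hd}\,q/x,\ \mathsf{tl}\,q/p]$, and similarly for longer patterns.

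An *applicative morphism* $\gamma:A\to B$ [7] assigns a nonempty set $\gamma(a)\subseteq B$ to each $a\in A$ and has a *realizer*. This is an $r\in B$ with $rbb'\in\gamma(aa')$ whenever $aa'$ is defined, $b\in\gamma(a)$ and $b'\in\gamma(a')$. Morphisms compose as relations. We write $\gamma\preceq\gamma'$ if some $e\in B$ satisfies $eb\in\gamma'(a)$ for all $a\in A$ and $b\in\gamma(a)$. We write $\gamma\cong\gamma'$ if this holds in both directions.

## 3. Proof of Theorem 1

If $A$ has one element, take $B=A$. Otherwise $A$ is infinite, because pairing injects $A\times A$ into $A$. Fix five distinct elements $\bar1,\dots,\bar5\in A$.

### Five constructors and five rules

Write $c\star p$ for $(\mathsf{hd}\,c)\,p$, read "run the program of $c$ on $p$". For $a,c,d,f\in A$, define the following elements of $A$. Each is a program paired with a label recording how the element was built.
$$
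\begin{aligned}
c\mathbin@d&=\big(\lambda p.\ c\star(d:p)\big)&&:\ \bar1:c:d,\\
\mathsf K&=\big(\lambda(x:y:p).\ x\star p\big)&&:\ \bar2:k,\\
\mathsf S&=\big(\lambda(x:y:z:p).\ ((x\mathbin@z)\mathbin@(y\mathbin@z))\star p\big)&&:\ \bar3:k,\\
\mathsf{val}(a)&=\big(\lambda p.\ a\big)&&:\ \bar4:a,\\
\mathsf{bind}(f)&=\big(\lambda(x:p).\ (f(x\star p))\star p\big)&&:\ \bar5:f.
\end{aligned}
$$
Abstractions and pairs are always defined. So $@$, $\mathsf{val}$ and $\mathsf{bind}$ are **total** functions, each represented by an element of $A$. Inside terms, these symbols stand for applications of the representing elements. Because of the labels, the five constructors are injective and have disjoint ranges.

A *stack* is an infinite sequence $\pi=(\pi_0,\pi_1,\dots)$ of elements of $A$. Write $x.\pi$ for $\pi$ with $x$ prefixed. Let $(c,\pi)\Downarrow a$ be the least relation closed under these rules:
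$$
\begin{array}{lll}
(1)&(c\mathbin@d,\ \pi)\Downarrow a&\text{if }(c,\ d.\pi)\Downarrow a;\\
(2)&(\mathsf K,\ x.y.\pi)\Downarrow a&\text{if }(x,\pi)\Downarrow a;\\
(3)&(\mathsf S,\ x.y.z.\pi)\Downarrow a&\text{if }((x\mathbin@z)\mathbin@(y\mathbin@z),\ \pi)\Downarrow a;\\
(4)&(\mathsf{val}(a),\ \pi)\Downarrow a&\text{always};\\
(5)&(\mathsf{bind}(f),\ x.\pi)\Downarrow a&\text{if, for some }b,\ (x,\pi)\Downarrow b,\ fb\text{ is defined, and }(fb,\pi)\Downarrow a.
\end{array}
$$
A pair $(c,\pi)$ matches the left side of at most one rule, in at most one way. Hence **each "if" is an "if and only if"**, and $(\mathsf{val}(a),\pi)$ evaluates only to $a$.

Define an equivalence relation on $A$ by
$$c\approx d\quad\text{iff}\quad\text{for all }\pi\text{ and }a:\ \ (c,\pi)\Downarrow a\iff(d,\pi)\Downarrow a .$$

### Two lemmas

The first lemma says that the programs carry out the rules. Say that $p\in A$ *represents* $\pi$ if $\mathsf{hd}(\mathsf{tl}^n p)=\pi_n$ for all $n\ge0$.

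**Lemma 2.** *If $(c,\pi)\Downarrow a$ and $p$ represents $\pi$, then $c\star p=a$.*

*Proof.* If $p$ represents $\pi$, then $d:p$ represents $d.\pi$. If $q$ represents $x.\pi$, then $\mathsf{hd}\,q=x$ and $\mathsf{tl}\,q$ represents $\pi$.

Now induct on the derivation. For rules (1)–(3), the induction hypothesis says exactly that the body of the corresponding program has value $a$. Rule (4) is immediate. For rule (5), let $q$ represent $x.\pi$ and put $p=\mathsf{tl}\,q$. The induction hypothesis gives $x\star p=b$ and $(fb)\star p=a$. Hence $\mathsf{bind}(f)\star q=(f(x\star p))\star p=a$. ∎

The second lemma holds because the rules move, combine and evaluate stack entries, but never inspect them otherwise.

**Lemma 3.** *If $c\approx c'$ and $d\approx d'$, then $c\mathbin@d\approx c'\mathbin@d'$.*

*Proof.* Let $R$ be the least relation containing $\approx$ such that $d\mathrel Rd'$ and $e\mathrel Re'$ imply $(d\mathbin@e)\mathrel R(d'\mathbin@e')$. It is reflexive and symmetric. Extend it to stacks entrywise. We claim:
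$$\text{if }(c,\pi)\Downarrow a,\quad c\mathrel Rc'\quad\text{and}\quad\pi\mathrel R\pi',\quad\text{then }(c',\pi')\Downarrow a .$$
Taking $\pi'=\pi$ and using symmetry then gives $R\subseteq{\approx}$, which proves the lemma.

Induct on the derivation of $(c,\pi)\Downarrow a$. We first show that $(c,\pi')\Downarrow a$. Apply the same last rule with $\pi'$ in place of $\pi$, keeping the same $b$ in the case of rule (5). Since $R$ is reflexive and closed under $@$, the element and stack in each new premise are $R$-related to those in the old premise. So the new premises hold by the induction hypothesis.

If $c\approx c'$, it follows that $(c',\pi')\Downarrow a$. Otherwise $c=d\mathbin@e$ and $c'=d'\mathbin@e'$, with $d\mathrel Rd'$ and $e\mathrel Re'$. The given derivation then ends in rule (1), with premise $(d,e.\pi)\Downarrow a$. The induction hypothesis gives $(d',e'.\pi')\Downarrow a$, and rule (1) gives $(c',\pi')\Downarrow a$. ∎

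### The total algebra

Let $B=A/{\approx}$, with application $[c][d]=[c\mathbin@d]$. This operation is total, and it is well defined by Lemma 3. Rules (1)–(3), read as equivalences, give
$$[\mathsf K][x][y]=[x],\qquad[\mathsf S][x][y][z]=[x][z]([y][z]).$$
So $B$ is a total combinatory algebra.

It is extensional. If $[c][x]=[d][x]$ for all $x$, then by rule (1), $c$ and $d$ evaluate alike on all stacks $x.\pi$, and every stack has this form.

Finally, if $fa$ is defined, then rules (1), (5) and (4) give
$$(\mathsf{bind}(f)\mathbin@\mathsf{val}(a),\ \pi)\Downarrow v\iff(\mathsf{bind}(f),\ \mathsf{val}(a).\pi)\Downarrow v\iff(fa,\pi)\Downarrow v .$$
That is,
$$[\mathsf{bind}(f)]\,[\mathsf{val}(a)]=[fa]\qquad\text{whenever }fa\text{ is defined.}\tag{$*$}$$

### The adjunction

Put
$$\gamma(a)=\{[\mathsf{val}(a)]\},\qquad\delta(\beta)=\{c\in A\mid[c]=\beta\}.$$
All these sets are nonempty. We exhibit the five required realizers.

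* **$\delta$ is applicative.** It is realized by $\lambda cd.\,c\mathbin@d$.

* **$\gamma$ is applicative.** Let $h=\lambda ab.\,\mathsf{val}(ab)$ and $g=\lambda a.\,\mathsf{bind}(ha)$. If $ab$ is defined, two uses of $(*)$ give
$$[\mathsf{bind}(g)]\,[\mathsf{val}(a)]\,[\mathsf{val}(b)]=[\mathsf{bind}(ha)]\,[\mathsf{val}(b)]=[\mathsf{val}(ab)].$$

* **$\gamma\delta\preceq\mathrm{id}_B$.** By $(*)$, we have $[\mathsf{bind}(\lambda x.x)]\,[\mathsf{val}(c)]=[c]$ for every $c\in A$.

* **$\mathrm{id}_A\preceq\delta\gamma$.** This is realized by $\lambda a.\,\mathsf{val}(a)$.

* **$\delta\gamma\preceq\mathrm{id}_A$.** Let $w=\lambda xy.xx$ and $o=ww$. Then $o$ is defined and $oy=o$ for all $y$. So $\mathsf{hd}\,o=\mathsf{tl}\,o=o$, and $o$ represents the stack $\pi=(o,o,\dots)$. If $c\in\delta\gamma(a)$, then $c\approx\mathsf{val}(a)$, so $(c,\pi)\Downarrow a$. Lemma 2 gives $c\star o=a$. Thus $\lambda c.\,c\star o$ is a realizer.

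### Passing to toposes

We use the following standard facts; see Longley [7], or [2, §§1.2–1.3].

The topos $\mathsf{RT}(A)$ is the ex/reg completion of the regular category $\mathsf{Asm}(A)$ of assemblies. An applicative morphism $\gamma:A\to B$ induces a regular functor $\gamma^*:\mathsf{Asm}(A)\to\mathsf{Asm}(B)$, which sends $(X,E)$ to $(X,\gamma\circ E)$ and is the identity on underlying functions. An inequality $\gamma\preceq\gamma'$ induces a natural transformation whose components are identity functions.

Our inequalities therefore give an adjunction $\gamma^*\dashv\delta^*$ of regular functors with invertible unit. The triangle identities hold because all components are identity functions. By the universal property of the ex/reg completion, the adjunction extends to the toposes, still with invertible unit. The left adjoint $\mathsf{RT}(A)\to\mathsf{RT}(B)$ is thus full and faithful and preserves finite limits. So it is the inverse image of a geometric surjection $\mathsf{RT}(B)\to\mathsf{RT}(A)$. This proves Theorem 1. ∎

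## 4. The pca of functions on an infinite set

Let $X$ be infinite. Fix an injective coding $\langle\cdots\rangle:X^*\to X$ of finite sequences and distinct elements $q,r\in X$.

For $\alpha,\beta\in X^X$, the *interrogation of $\beta$ by $\alpha$ at $a\in X$* starts with the empty list $u$ and proceeds as follows.

* If $\alpha(\langle a,u\rangle)=\langle q,b\rangle$, append $\beta(b)$ to $u$ and repeat.
* If $\alpha(\langle a,u\rangle)=\langle r,c\rangle$, halt with value $c$.
* Otherwise there is no value.

The application $\alpha\beta$ is defined if and only if there is a value at every $a$. It is then the function sending $a$ to that value. Below, $\simeq$ means that one side is defined exactly when the other is, and that they are then equal.

**Theorem 4** (van Oosten [11, Theorem 2.7]). *There are $k,s\in X^X$ such that, for all $\alpha,\beta,\theta\in X^X$, we have $k\alpha\beta=\alpha$, $s\alpha\beta$ is defined, and $s\alpha\beta\theta\simeq\alpha\theta(\beta\theta)$.*

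The proof follows the usual pattern of Kleene's s-m-n theorem. The simplification is to put every question to all oracles at once. The number of answers received from one oracle then bounds the work done with the others, so the totality of $s\alpha$ and $s\alpha\beta$ is automatic.

An *$n$-oracle strategy* is any function $\sigma$ assigning an *instruction*, $\langle q,b\rangle$ or $\langle r,c\rangle$, to each input $a\in X$ and history $h\in(X^n)^*$. Its run on $a$ with oracles $\alpha_1,\dots,\alpha_n$ starts with the empty history. On the instruction $\langle q,b\rangle$, it appends $(\alpha_1(b),\dots,\alpha_n(b))$ to the history; this is one *round*. On the instruction $\langle r,c\rangle$, it halts with output $c$.

A strategy computes a partial map $F:(X^X)^n\rightharpoonup X^X$. Here $F(\vec\alpha)$ is defined exactly when the run halts on every input $a$, and $F(\vec\alpha)(a)$ is then the output. Call such maps *sequential*.

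No effectivity is required. So any deterministic procedure that accesses its oracles only by asking for their values gives a strategy: $\sigma(a,h)$ is its next question or output after the answers in $h$, ignoring answers it did not request. If there is no next question or output, put $\sigma(a,h)=\langle q,q\rangle$, so that the run never halts.

**Lemma 5.** *Let $n\geq0$. For every sequential $F:(X^X)^{n+1}\rightharpoonup X^X$ there is a total sequential $G:(X^X)^n\to X^X$ with $G(\vec\alpha)\,\beta\simeq F(\vec\alpha,\beta)$.*

*Proof.* Let $\sigma$ compute $F$. Define $G(\vec\alpha)$ at $\langle a,b_1,\dots,b_m\rangle$ as follows. Run $\sigma$ on $a$ for $m$ rounds, or until it halts if that happens sooner. Use $\vec\alpha$ for the first $n$ oracles, and use $b_j$ as the last oracle's answer in round $j$. Return the instruction $\sigma(a,h)$ at the history $h$ reached. At arguments not of this form, return $q$.

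This procedure asks at most $m$ questions and always halts, so $G$ is total and sequential. By induction on the number of rounds, the interrogation of $\beta$ by $G(\vec\alpha)$ at $a$ issues the same instructions as the run of $\sigma$ on $a$ with oracles $\vec\alpha,\beta$. So one halts exactly when the other does, with the same value. ∎

*Proof of Theorem 4.* The map $(\alpha,\beta)\mapsto\alpha$ is sequential. Applying Lemma 5 twice gives $k$, since a total map of no arguments is an element of $X^X$.

For $s$, consider this procedure with oracles $\alpha,\beta,\theta$ and input $a$.

1. Run the interrogations of $\theta$ by $\alpha$ and by $\beta$ at $a$, and discard their values.
2. Run the interrogation of $\beta\theta$ by $\alpha\theta$ at $a$, and output its value. Whenever a value of $\alpha\theta$ or $\beta\theta$ is needed, obtain it by running the corresponding interrogation of $\theta$.

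Step 1 succeeds for all $a$ exactly when $\alpha\theta$ and $\beta\theta$ are defined. In that case, step 2 succeeds for all $a$ exactly when $\alpha\theta(\beta\theta)$ is defined, and it then computes this function. So the partial map $(\alpha,\beta,\theta)\mapsto\alpha\theta(\beta\theta)$ is sequential. Applying Lemma 5 three times gives $s$. ∎
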